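\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sh}{\mathord}{mcy}{"58}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Nm}{Nm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PN}{\mathbb{P}_N}
\newcommand{\EN}{\mathbb{E}_N}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
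\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Moments and tails of Selmer groups]{Moments and tails of Selmer groups in families of elliptic curves with an $\ell$-isogeny}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the families of elliptic curves with an $\ell$-isogeny studied by Chan and Verzobio, we find the optimal rate in the central limit theorem for the Selmer ratio and the exact order of its tails. For most torsion families we prove the corresponding results for the $\ell$-Selmer group itself. In particular, over the curves of height at most $N$ with torsion subgroup $\Z/5\Z$, every moment of the size of the $5$-Selmer group has the order conjectured by Koymans and Smith, and the average is of order $(\log N)^{2/5}$.
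\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A rational isogeny can force the Selmer groups of an elliptic curve to be large for purely local reasons. Klagsbrun and Lemke Oliver~\cite{KLO} used this to show that the $2$-Selmer group has unbounded average size among curves with a point of order $2$, whereas its average over all curves is $3$ by Bhargava and Shankar~\cite{BS}. Chan and Verzobio~\cite{CV} extended the phenomenon to every torsion subgroup and to isogenies of degree $7$ and $13$. Phillips~\cite{Phi} obtained further lower bounds in torsion families. Here we prove upper bounds and lower bounds that match.

Let $\phi\colon E\to E'$ be a rational isogeny of prime degree $\ell$, with dual $\hat\phi$, and put
\[
r_\phi(E)=\dim\Sel_\phi(E/\Q)-\dim\Sel_{\hat\phi}(E'/\Q),
\]
all dimensions being over $\F_\ell$. We consider the families $\cS$ of~\cite[Theorem~1.1]{CV}:
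\begin{itemize}
\item[(F1)] the curves with torsion subgroup $T$, where $\ell\mid|T|$ and $\phi$ is the quotient by a rational point of order $\ell$;
\item[(F2)] the curves with a cyclic $4$-isogeny, where $\phi$ is its first step;
\item[(F3)] the family with a $7$-isogeny of~\cite[Section~6.4]{CV};
\item[(F4)] the family with a $13$-isogeny of~\cite[Section~6.5]{CV}.
\end{itemize}
If $T$ is not cyclic and $\ell=2$, we fix an element of order $2$ in $T$ and count curves together with an isomorphism $T\cong E(\Q)_{\rm tors}$, which then determines $\phi$. Let $\cS(N)$ consist of the members of height at most $N$. As in~\cite{CV}, this is the naive height, taken on the given model in case (F4). Write $\PN$ and $\EN$ for the uniform probability and the average over $\cS(N)$, and set $L=\log\log N$. Each family has two constants $c_+,c_->0$, listed in Table~\ref{tab}. Define
\begin{gather*}
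\mu=c_+-c_-,\qquad \sigma^2=c_++c_-,\qquad \rho(k)=c_+(\ell^k-1)+c_-(\ell^{-k}-1),\\
\delta(A)=A\log\frac{A+\sqrt{A^2+4c_+c_-}}{2c_+}+c_++c_--\sqrt{A^2+4c_+c_-},
\end{gather*}
and let $\Phi$ be the standard Gaussian distribution function.

\begin{theorem}\label{thm:ratio}
Let $\cS$ be any of the families {\rm(F1)--(F4)}. The following hold for large $N$.
\begin{enumerate}
\item Uniformly for $j\in\Z$,
\[\PN(r_\phi\le j)=\Phi\Big(\frac{j-\mu L}{\sigma\sqrt L}\Big)+O(L^{-1/2}).\]
\item For each real $k$, we have $\EN\,\ell^{k r_\phi}\asymp_k(\log N)^{\rho(k)}$.
\item For each $A>\mu$,
\[\PN(r_\phi\ge AL)\asymp_A (\log N)^{-\delta(A)}L^{-1/2}.\]
For $A<\mu$ the same estimate holds for $\PN(r_\phi\le AL)$.
\end{enumerate}
\end{theorem}

Chan and Verzobio prove (1) without a rate, the lower bound in (2) for $k>0$, and a lower bound in (3) with a larger exponent. The rate in (1) cannot be improved, since $r_\phi$ is an integer.

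The ratio only bounds Selmer groups from below, through $\dim\Sel_\ell(E/\Q)\ge\max(r_\phi,0)-1$. Our main result says that this bound governs their actual behaviour.

\begin{theorem}\label{thm:selmer}
Let $\cS$ be of type {\rm(F1)} or {\rm(F2)}. Let $s(E)=\dim\Sel_\ell(E/\Q)$, and assume that we are in one of the following cases:
\begin{itemize}
\item $\ell=5$ and $T=\Z/5\Z$;
\item $\ell=3$ and $T$ is $\Z/3\Z$, $\Z/6\Z$ or $\Z/2\Z\times\Z/6\Z$;
\item $\ell=2$, and either $T$ is cyclic or $\cS$ is {\rm(F2)}.
\end{itemize}
The following hold for large $N$.
\begin{enumerate}
\item Unless $T=\Z/10\Z$, for each $B>1$ and uniformly for integers $j\ge0$,
\[\PN(s\le j)=\Phi\Big(\frac{j-\mu L}{\sigma\sqrt L}\Big)+O_B(L^{-1/2}+B^{-j}).\]
\item For each $k>0$, we have $\EN\,\ell^{ks}\asymp_k(\log N)^{\max(\rho(k),0)}$.
\item For each $A>\max(\mu,0)$, we have $\PN(s\ge AL)\asymp_A(\log N)^{-\delta(A)}L^{-1/2}$.
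\end{enumerate}
With no restriction on $T$, all three statements hold for $s=\dim\Sel_\phi(E/\Q)$. If $\ell$ is odd they also hold for $s=\dim\Sel_\ell(E'/\Q)$, after interchanging $c_+$ and $c_-$.
\end{theorem}

\begin{corollary}\label{cor:five}
Let $T=\Z/5\Z$. Then $\EN|\Sel_5(E/\Q)|\asymp(\log N)^{2/5}$, and the $k$-th moment is bounded if and only if $5^k\le4$. Moreover $(\dim\Sh(E'/\Q)[5]-\frac32L)/\sqrt{5L/2}$ converges in distribution to a standard Gaussian.
\end{corollary}

The closest earlier work is that of Koymans and Smith~\cite{KS}. Their Conjecture~1 predicts the orders in Theorem~\ref{thm:selmer}(2). They prove it when the Galois module $E[\ell]$ is constant in the family~\cite[Theorem~1.3]{KS}, which covers non-cyclic $T$ with $\ell=2$. They also estimate moments of Tamagawa ratios, and their Theorem~2.7 applies to the constant modules $\ker\phi$ and $\ker\hat\phi$. So Theorem~\ref{thm:ratio}(2) and the moments of $\Sel_\phi$ are essentially theirs. The same is true of the moments that follow from $|\Sel_\ell|\le|\Sel_\phi||\Sel_{\hat\phi}|$, namely those for $\ell=2$ and those for $E'$. We reprove these in a stronger form, at a fixed value of $r_\phi$, because (1) and (3) require it. For odd $\ell$ that inequality is far too weak for $E$. When $T=\Z/5\Z$ it gives the exponent $38/5$ in place of $2/5$. For conjectures and experiments at a fixed value of $r_\phi$, see Weiss and Zou~\cite{WZ}.

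We do not settle every torsion family. The moments of $\Sel_\ell(E/\Q)$ remain open for
\[(T,\ell)=(\Z/7\Z,7),\quad(\Z/9\Z,3),\quad(\Z/10\Z,5),\quad(\Z/12\Z,3).\]
There our method would need cancellation in coefficients of Artin $L$-functions along an irreducible binary cubic form, or along a form of degree $4$ or $5$. We also prove no upper bound for the Selmer groups in (F3) and (F4).

Theorems~\ref{thm:ratio} and~\ref{thm:selmer} both rest on the local estimate of Theorem~\ref{thm:main}. As in~\cite{KPS,KS}, we discard the large bad primes by the method of Erd\H os~\cite{Erd} and Shiu~\cite{Shiu}. For odd $\ell$ the group $\Sel_{\hat\phi}$ is usually large, and we must show that the Cassels--Tate pairing on it is almost non-degenerate. This pairing behaves like a R\'edei symbol (compare~\cite{KS2}, and see~\cite{Fis} for curves with split torsion). Each large prime can change it by a form of large rank, so these primes cannot be discarded. Instead we identify their total contribution with coefficients of a Hecke $L$-function. The resulting sums have a power saving, and so can be combined with sieve weights. We do this for
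\begin{equation}\label{eq:six}
\begin{gathered}
(T,\ell)=(\Z/2\Z,2),\ (\Z/6\Z,2),\ (\Z/3\Z,3),\ (\Z/6\Z,3),\\ (\Z/2\Z\times\Z/6\Z,3),\ (\Z/5\Z,5).
\end{gathered}
\end{equation}

Section~\ref{sec:setup} fixes the parametrisations and the local data. We compute the pairing in Section~\ref{sec:ct} and bound the resulting sums in Section~\ref{sec:sums}. Section~\ref{sec:dist} contains the sieve and the main technical theorem, and Section~\ref{sec:fam} deduces the results above.

\section{The set up}\label{sec:setup}

Implied constants may depend on the family and on all fixed parameters. We write $e(x)=\exp(2\pi ix)$. The letter $C$ denotes a large constant, which may change from line to line.

\subsection{Parameters and cusps}
We use the parametrisations of~\cite[Sections~2 and~6]{CV}. Each family is given by a Weierstrass equation $E_t$ whose coefficients are weighted homogeneous polynomials in $t=(a,b)$. There are sets $\Omega_N\subset\Z^2$, of size comparable to a power of $N$, such that $t\mapsto E_t$ is a constant-to-one map from $\Omega_N$ onto $\cS(N)$, once a proportion $O(N^{-\vartheta})$ is removed from each side. Here $\vartheta>0$ is a small constant. Every function that we average is $N^{o(1)}$, so from now on $\PN$ and $\EN$ refer to $\Omega_N$.

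A \emph{cusp} is an irreducible factor of the discriminant along which the reduction is multiplicative. Its \emph{width} is its multiplicity. It is \emph{positive} if $\ker\phi$ lies in the identity component, and \emph{negative} otherwise. The isogeny multiplies the width by $\ell$ in the first case and divides it by $\ell$ in the second. Let $R(t)$ be the product of the cusps. In (F1) and (F2) this is the radical of the discriminant. In (F3) and (F4) it is $ab$.

Fix a large $p_0$ and write $\ell^{r_p}=c_p(E_t')/c_p(E_t)$. Cassels' formula, in the form~\cite[Lemma~3.1]{CV}, gives
\begin{equation}\label{eq:cassels}
r_\phi(E_t)=\sum_{p>p_0}r_p+O(1),\qquad |r_p|\le1.
\end{equation}
By~\cite[Table~1]{DD}, $r_p=0$ if $p\nmid R(t)$. If $p\,\|\,R(t)$, then $p$ divides exactly one cusp. In that case $r_p=\pm1$, with the sign of the cusp, if the reduction is split, or if $\ell=2$ and the width for $E$ or $E'$ is odd. Otherwise $r_p=0$.

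We say that $p>p_0$ has \emph{type} $0$ at $t$ if $p\nmid R(t)$, and type $*$ if $p^2\mid R(t)$. If $p\,\|\,R(t)$, its type is $+$, $-$ or $\circ$ according as $r_p=1$, $-1$ or $0$. The type depends only on $t\bmod p^2$.

To a cusp with residue field $\kappa$ we attach an \'etale algebra. If $\ell=2$ and one of the two widths is odd, take $\kappa\times\kappa$. Otherwise consider the square class of $-c_6$, which decides whether the reduction is split. If this class is constant along the cusp, take $\kappa[X]/(X^2+c_6)$. If it varies with the scaling of $t$, take $\kappa$. Let $\cA_\pm$ be the product of these algebras over the cusps of sign $\pm$. We define $c_\pm$ to be half the number of field factors of $\cA_\pm$. Let $n_\pm(p)$ count the primes of degree one of $\cA_\pm$ above $p$.

\begin{lemma}\label{lem:equi}
There are numbers $\pi_p(\tau)$, for $\tau\in\{+,-,\circ,*\}$, with the following properties. For squarefree $q$ composed of primes above $p_0$, and non-zero types $\tau_p$,
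\[
\PN(p\text{ has type }\tau_p\text{ for all }p\mid q)=\prod_{p\mid q}\pi_p(\tau_p)+O(q^CN^{-\vartheta}).
\]
Moreover $\pi_p(\pm)=n_\pm(p)/2p+O(p^{-2})$, $\pi_p(\circ)\ll p^{-1}$ and $\pi_p(*)\ll p^{-2}$. In particular $\sum_{p\le z}\pi_p(\pm)=c_\pm\log\log z+O(1)$.
\end{lemma}

\begin{proof}
Outside (F3), $\Omega_N$ is a finite union of sets of the following kind: the points of a fixed residue class, in a weighted dilate of a bounded semialgebraic region, that satisfy a weighted coprimality condition. Davenport's lemma and M\"obius inversion give equidistribution modulo $q^2$ with a power saving; see~\cite[Section~4]{CV}. For (F3) we use~\cite[Proposition~4.11]{CV}, which applies because a large prime dividing $ab$ does not divide both Weierstrass coefficients. In all cases each relevant class modulo $p^2$ has density $p^{-4}(1+O(1/p))$. Counting classes with the above description of $r_p$ gives the estimates for $\pi_p(\tau)$.
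\end{proof}

Write $\pi_p$ for the sum of the four $\pi_p(\tau)$. We may assume that $\pi_p<1/2$. We use $\bP$ and $\bE$ for the \emph{model} in which the types of different primes are independent and have these probabilities.

\subsection{Local conditions}
In (F1) and (F2) the kernel of $\phi$ is generated by a rational point $P$. Hence $\ker\hat\phi\cong\mu_\ell$ and $\Sel_{\hat\phi}(E'/\Q)\subset\Q^\times/\Q^{\times\ell}$. At a positive cusp a split torus contains $P$, so every field factor of $\cA_+$ contains $\mu_\ell$.

\begin{lemma}\label{lem:local}
Let $p>p_0$. The local condition for $\Sel_{\hat\phi}$ at $p$ is the group of unit classes for the types $0$ and $\circ$. It is all of $\Q_p^\times/\Q_p^{\times\ell}$ for type $-$. It is trivial for type $+$, in which case $p\equiv1\bmod\ell$.

Suppose that the reduction is good, or that it is multiplicative and $P$ reduces to the node. Then every unit class lifts to an unramified class in the Kummer image in $H^1(\Q_p,E[\ell])$.
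\end{lemma}

\begin{proof}
The last assertion follows from Lang's theorem applied to $\hat\phi$ on identity components, since $E_0(\Q_p^{\rm ur})$ is $\ell$-divisible. If instead the reduction is multiplicative and $P$ reduces to a smooth point, then Tate's uniformisation shows that $\hat\phi$ is surjective on $\Q_p^{\rm ur}$-points. The local condition is then contained in the unit classes. In each case its order is $\ell^{-r_p}$ times the number of unit classes~\cite[Lemmas~4.2 and~4.3]{DD}, and this determines it.
\end{proof}

\subsection{States}
A \emph{state} $\fs$ is a finite set of primes above $p_0$, each labelled with a non-zero type. Let $d(\fs)$ be their product. Let $Y(\fs)$ be the number of labels $+$ minus the number of labels $-$, and let $Q(\fs)$ be the number of labels $*$. Let $V(\fs)\subset\Q^\times/\Q^{\times\ell}$ consist of the products of primes of type $-$ that are $\ell$-th powers modulo every prime of type $+$. We write $\fs_z$ for the state formed by the primes $p\le z$ of non-zero type, either at $t$ or in the model.

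Fix a small $\eps>0$. List the primes of non-zero type at $t$ in increasing order, and let $\fs(t)$ be the longest initial segment with $d(\fs(t))\le N^\eps$. For a state with $d(\fs)\le N^\eps$, put $z(\fs)=N^{\eps/2}$ if $d(\fs)\le N^{\eps/2}$, and otherwise let $z(\fs)$ be its largest prime. Set
\[u(\fs)=\log N/\log z(\fs),\qquad\text{so that}\qquad 1\le u(\fs)\ll\log N/L.\]
If $\fs(t)=\fs$, then $\fs_{z(\fs)}(t)=\fs$, and so $R(t)$ has only $O(u(\fs))$ prime factors outside $\fs$. Changing one local condition changes a Selmer rank by $O(1)$. Therefore \eqref{eq:cassels} and Lemma~\ref{lem:local} give
\begin{equation}\label{eq:approx}
r_\phi=Y+O(u+Q),\qquad \dim\Sel_{\hat\phi}(E_t'/\Q)=\dim V+O(u+Q),
\end{equation}
where $Y,u,Q,V$ are evaluated at $\fs(t)$. The second formula is for (F1) and (F2).

\section{The Cassels--Tate pairing}\label{sec:ct}

In this section and the next, $(T,\ell)$ is one of the pairs~\eqref{eq:six}. We shall express the pairing through a single Hecke character that does not depend on $t$.

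\subsection{The extension class}
Let $F=\Q$ if $\ell\le3$, and $F=\Q(\sqrt5)$ if $\ell=5$. Then $G_F$ acts on $\mu_\ell$ through $\pm1$. So we can fix an invariant perfect pairing $\mu_\ell\times\mu_\ell\to\Z/\ell\Z\cong\ell^{-1}\Z/\Z$, which we write as a dot. In cochain computations $\overline F^\times$ is written additively.

Over $F(a,b)$, the extension $0\to\Z/\ell\Z\to E_t[\ell]\to\mu_\ell\to0$ is classified by an element $\gamma(t)$, defined modulo $\ell$-th powers. Explicitly, if $\zeta$ is an $\ell$-th root of $\gamma(t)$ and $\kappa=d\zeta$, then
\begin{equation}\label{eq:module}
E_t[\ell]=\Z/\ell\Z\times\mu_\ell,\qquad g(\alpha,\alpha')=(\alpha+\kappa(g)\cdot g\alpha',\,g\alpha').
\end{equation}
The complements to $\langle P\rangle$ correspond to the $\ell$-th roots of $\gamma(t)$. This description extends over the normal variety $R\ne0$, so it specialises to every $t$.

By Tate's uniformisation, $\gamma$ is ramified exactly at the cusps of width prime to $\ell$. In our six families these are the positive cusps. Reading off the discriminants, we can take
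\[
\gamma=c\prod_i\Lambda_i^{e_i}\quad(\ell\le3),\qquad \gamma=c(\Lambda_1/\overline\Lambda_1)^{e_1}\quad(\ell=5),
\]
with $c\in F^\times$ and $\ell\nmid e_i$. The $\Lambda_i$ are as follows.
\begin{itemize}
\item For $\Z/2\Z$ and $\Z/3\Z$ there is one, namely $4a+3b^2$ and $a+5b^3$ respectively.
\item For $\Z/6\Z$ they are two linear forms, and for $\Z/2\Z\times\Z/6\Z$ they are three.
\item For $\Z/5\Z$ we have $\Lambda_1=a+\frac12(11+5\sqrt5)b$, and $\overline\Lambda_1$ is its conjugate. The exponents are opposite because $E_t$ depends only on $a/b$.
\end{itemize}
We take $p_0$ so large that $c$ is a unit at the primes above $p_0$.

Let $\langle\ ,\ \rangle_t$ be the Cassels--Tate pairing on $\Sel_{\hat\phi}(E_t'/F)$ attached to this extension~\cite[Theorem~1.3 and Definition~3.2]{MS}. It is bilinear, and $\langle x,y\rangle_t=0$ whenever $x$ lifts to $\Sel_\ell(E_t/F)$. To compute it, lift the cocycle $x$ to a cochain $f$ with values in $E_t[\ell]$. Choose a $2$-cochain $\epsilon$ with values in $\overline F^\times$ such that $d\epsilon=df\cup y$. At each place $v$, lift $x$ to a cocycle $\xi_v$ in the Kummer image. Then
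\begin{equation}\label{eq:ctdef}
\langle x,y\rangle_t=\sum_v\inv_v\big((f-\xi_v)\cup y-\epsilon\big).
\end{equation}

Fix a state $\fs$, and write $d=d(\fs)$ and $m=d\prod_{p\le p_0}p$. Call $t$ \emph{compatible} with $\fs$ if each $p\mid d$ has at $t$ the type recorded in $\fs$. Let $W(\fs)\subset V(\fs)$ consist of the classes that are $\ell$-th powers in $\Q_p$ for every $p\mid m$ not of type $-$. For compatible $t$, let $W(\fs,t)\subset W(\fs)$ consist of those that are also $\ell$-th powers at every $p\nmid m$ dividing $\prod_i\Nm\Lambda_i(t)$. By Lemma~\ref{lem:local}, $W(\fs,t)\subset\Sel_{\hat\phi}(E_t'/\Q)$.

Primes of type $\circ$ impose no condition here: they do not occur for $\ell=2$, and they are $-1\bmod\ell$ for odd $\ell$. Hence
\begin{equation}\label{eq:codim}
W(\fs(t),t)\text{ has codimension }O(u+Q)\text{ in }\Sel_{\hat\phi}(E_t'/\Q).
\end{equation}

\subsection{A Hecke character}
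Fix $n\ge1$ and $x,y\in W(\fs)^n$, with $x_1,\dots,x_n$ linearly independent. Represent each class by the Kummer cocycle of the positive real root of a positive integer. Put
\[\beta=\sum_ix_i\cup y_i,\qquad M=F(x_1^{1/\ell},\dots,x_n^{1/\ell}).\]
Suppose that $\eta\colon G_F\to\Q_\ell/\Z_\ell$ satisfies $d\eta=\beta$, that is,
\begin{equation}\label{eq:eta}
\eta(gh)=\eta(g)+\eta(h)-\beta(g,h).
\end{equation}
Then $\theta=\ell\eta$ is a character of $G_F$, and $\chi=\eta|_{G_M}$ is a character of $G_M$. At a place $v$ where every $x_i$ is trivial, write $x_i=dw_i$ on $G_v$ with $w_i\in\mu_\ell$. Then
\[\eta_v=\eta-\sum_iw_i\cup y_i\]
is a character of $G_v$, which we also view as a character of $F_v^\times$. It is independent of the $w_i$ if the $y_i$ are trivial at $v$ too. In the next two lemmas $C$ depends only on $n$.

\begin{lemma}\label{lem:eta}
There is such an $\eta$ that vanishes on the inertia groups at all primes not dividing $\ell d$, and for which $\theta$ has conductor of norm $O(d^C)$. If $\ell=5$, we may also arrange that conjugation in $F/\Q$, extended to $M$ by fixing the real roots, sends $\chi$ to $-\chi$.
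\end{lemma}

\begin{proof}
By Tate's theorem $H^2(G_F,\Q_\ell/\Z_\ell)=0$~\cite[\S6]{Ser}, so some $\eta$ exists. We are free to add a character to it. For $v\nmid\ell d$ the cocycles $x_i,y_i$ vanish on inertia. By~\eqref{eq:eta}, the restriction of $\eta$ to inertia is then a character invariant under conjugation, and so it comes from a character of $\cO_v^\times$. It is trivial for almost all $v$.

If $F=\Q$, subtract a Dirichlet character to make these characters trivial and $\eta_\ell$ unramified. Then $\theta$ has conductor dividing $d$, since it is tame away from $\ell$.

Let $F=\Q(\sqrt5)$, which has class number one. Let $\fl=(\sqrt5)$ and let $\alpha$ be a fundamental unit. A character of $\prod_v\cO_v^\times$ of $5$-power order comes from $G_F$ exactly when it kills $\alpha$. There is a constant $c_0$ such that, for all $j$, the order of $\alpha$ modulo $5^{j+c_0}$ is divisible by $5^j$. So any value of order $5^j$ at $\alpha$ is attained by a character of $\cO_\fl^\times$ of modulus $5^{j+c_0}$. By allowing ramification at $\fl$, we can therefore make $\eta$ vanish on inertia outside $5d$.

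Reciprocity now gives $5\eta_\fl(\alpha)=-\sum_{v\mid d}\theta_v(\alpha)$. The $\theta_v$ are tame, so $\eta_\fl(\alpha)$ has order at most $5d^2$. Adding a character ramified only at $\fl$, we can replace $\eta_\fl|_{\cO_\fl^\times}$ by any character of $5$-power order with the same value at $\alpha$. We choose one of modulus $O(d^2)$.

Finally, choose $\tau\in G_\Q$ that is non-trivial on $F$ and fixes the real roots of all the $x_i$ and $y_i$. It acts by $-1$ on $\mu_5^{\otimes2}$, so $\eta^\tau(g)=\eta(\tau^{-1}g\tau)$ satisfies $d\eta^\tau=-\beta$. Replace $\eta$ by $(\eta-\eta^\tau)/2$. Since $\tau^2\in G_M$, we then have $\chi^\tau=-\chi$.
\end{proof}

For a prime $\fp\nmid m$ of $F$, let $b(\fp)=|\mu_\ell(F_\fp)|^n$.

\begin{lemma}\label{lem:hecke}
Let $\ell\nmid j$. The discriminant of $M$ and the norm of the conductor of $j\chi$ are $O(d^C)$. For $\fp\nmid m$, the coefficient of $\fp$ in $L(s,e(j\chi))$, viewed as a Dirichlet series over $F$, is $b(\fp)e(j\eta_\fp(\Frob))$ if all the $x_i$ and $y_i$ are trivial at $\fp$. Otherwise it is $0$.

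If some $y_i$ lies outside the span of $x_1,\dots,x_n$, then $e(j\chi)$ is not the composite of $\Nm_{M/F}$ with a Hecke character of $F$.
\end{lemma}

\begin{proof}
The character $\chi$ is tame away from $\ell$ and unramified outside $\ell d$. Above $\ell$, its conductor exponent exceeds that of $\ell\chi=\theta|_{G_M}$ by $O(1)$. This gives the bound for the conductor, and the bound for the discriminant is clear.

The primes of $M$ of relative degree one above $\fp$ correspond to the choices of $(w_i)$. There are $b(\fp)$ of them if all the $x_i$ are trivial at $\fp$, and none otherwise. Suppose that $g$ carries the real roots to roots lying in $F_\fp$. Then $w_i=-x_i(g)$, and~\eqref{eq:eta} gives
\[\eta(g^{-1}hg)=\eta(h)-\sum_iw_i\cdot y_i(h)\qquad(h\in G_\fp).\]
So the local component of $\chi$ is $\eta_\fp$. If some $y_i$ is non-trivial at $\fp$, then $\mu_\ell\subset F_\fp$ and the sum over $w_i$ vanishes. This proves the formula.

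For $g\in G_{F(\mu_\ell)}$ and $h\in G_{M(\mu_\ell)}$, equation~\eqref{eq:eta} gives
\[\chi(ghg^{-1})-\chi(h)=-\sum_ix_i(g)\cdot y_i(h).\]
Under the last hypothesis, Kummer theory provides $g$ and $h$ for which exactly one term is non-zero. A character coming from $F$ would be invariant under $g$.
\end{proof}

\subsection{The formula}
Let $\Sigma$ consist of the real places of $F$ and the places above those primes of $m$ that are not of type $-$.

\begin{proposition}\label{prop:formula}
There is a function $\Psi$ on $(\Z/d\Z)^2$ with the following property. If $t$ is compatible with $\fs$ and $x,y\in W(\fs,t)^n$, then
\[
\sum_i\langle x_i,y_i\rangle_t=\Psi(t)-\sum_{v\in\Sigma}\eta_v(\gamma(t))-\sum_{\substack{\fp\nmid m\\ \fp\mid\prod_i\Nm\Lambda_i(t)}}\eta_\fp(\gamma(t)).
\]
\end{proposition}

\begin{proof}
Lift $\eta$ to a rational cochain $\tilde\eta$ by a set-theoretic section. Then $B=\ell\,d\tilde\eta$ is an integral cocycle lifting $\beta$. In the coordinates~\eqref{eq:module} take $f_i=(0,x_i)$, so that $df_i=\kappa\cup x_i$. Then $\sum_idf_i\cup y_i=\kappa\cup\beta=d(\zeta\cup B)$. By~\eqref{eq:ctdef} and reciprocity, our sum is $\sum_v\inv_v\Gamma_v$, where
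\[\Gamma_v=\sum_i(f_i-\xi_{i,v})\cup y_i-\zeta\cup B.\]
There are three kinds of places.

\emph{Places in the two displayed sums.} Here $x_i=dw_i$. Take $\xi_{i,v}=d(0,w_i)$, so that $f_i-\xi_{i,v}=-\kappa\cup w_i$. Let $A$ be an integral lift of $\sum_iw_i\cup y_i$. Then $\Gamma_v=-\kappa\cup A-\zeta\cup B$. This is cohomologous to
\[-\zeta\cup(B-dA)=-\gamma(t)\cup d(\tilde\eta-A/\ell),\]
whose invariant is $-\eta_v(\gamma(t))$.

\emph{The other places not dividing $m$.} Here $\gamma(t)$ is a unit, and by Lemma~\ref{lem:local} we may take the $\xi_{i,v}$ unramified. All the cochains then factor through the unramified quotient of $G_v$, and $\Gamma_v$ takes unit values. Its invariant is $0$.

\emph{Places above a prime $p\mid d$ of type $-$.} The $\ell$-torsion points with smooth reduction form a complement $H$ to $\langle P\rangle$. It corresponds to a root $\zeta_v\in\cO_v^\times$ of $\gamma(t)$. We claim that $\zeta_v\bmod v$ depends only on $t\bmod p$.

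To see this, fix such a $t_0=(a_0,b_0)$ and work over $\cO_v[[a-a_0,b-b_0]]$. The finite part of the $\ell$-torsion of the smooth locus is a complement to $\langle P\rangle$ on the generic fibre. It gives a root of the unit $\gamma$, and this root is a unit of the ring by normality. It specialises to $\zeta_v$ for every $t\equiv t_0\bmod p$, which proves the claim.

If the reduction is split, the Kummer image is $H^1(F_v,H)$. Otherwise $\ell=2$. Write the curve as $y^2=x(x^2+\alpha x+\alpha')$, where $\alpha$ is a non-square unit and $v_p(\alpha')$ is odd. The Kummer image is spanned by $H^1_{\rm ur}(\Q_p,H)$ and the class of $P$, whose components in $H$ and $\langle P\rangle$ are $\alpha'$ and $\alpha$. So in both cases the image is the graph of a map $x\mapsto c(x)\in H^1(F_v,\Z/\ell\Z)$ that depends only on $t\bmod p$.

Write $\zeta=\zeta_v+w$ with $w\in\mu_\ell$. Then $H=\{(-w\cdot\alpha,\alpha):\alpha\in\mu_\ell\}$, and we may take $\xi_{i,v}=(c(x_i)-w\cup x_i,\,x_i)$. This gives
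\[\Gamma_v=-\zeta_v\cup B-\sum_ic(x_i)\cup y_i.\]
The first term has invariant $-\theta_v(\zeta_v)$, and $\theta_v$ is tame. Hence $\inv_v\Gamma_v$ depends only on $t\bmod p$. These places together define $\Psi$.
\end{proof}

\section{Character sums over the parameters}\label{sec:sums}

We now show that the pairing oscillates as $t$ varies. The exponents $C$ and $\vartheta'>0$ in this section depend only on the family and on $n$.

\subsection{Coefficients of Hecke $L$-functions}
\begin{lemma}\label{lem:cancel}
Let $[M:F]=\ell^n$. Let $\psi_0$ be a Hecke character of $M$ of finite order that is not the composite of $\Nm_{M/F}$ with a Hecke character of $F$. Suppose that $m$, the discriminant of $M$ and the norm of the conductor of $\psi_0$ are all at most $H$. Let $\lambda$ be the coefficients of $L(s,\psi_0)$ over $F$. Let $h$ be a multiplicative function on ideals of $F$, with $|h|\le\ell^n$ on prime powers and $h(\fp)=\lambda(\fp)$ for $\fp\nmid m$.
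\begin{enumerate}
\item If $F=\Q$, then $\sum_{w\le X}h(w)e(\alpha w)\ll H^CX^{1-\vartheta'}$ uniformly for real $\alpha$.
\item If $F=\Q(\sqrt5)$, then $\sum h((w))\ll(Hq)^CX^{2-\vartheta'}$. Here $w\in\cO_F$ runs over a class modulo $q$, with $w$ and $\overline w$ of prescribed signs and at most $X$ in absolute value.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h=\lambda*g$, where $g$ is bounded on prime powers and $g(\fp)=0$ for $\fp\nmid m$. Thus $\sum|g(\fa)|\Nm\fa^{-2/3}\ll H$. For every unitary Hecke character $\psi$ of $F$, the function $L(s,\psi_0\cdot\psi\circ\Nm_{M/F})$ is entire. Let $\mathfrak q(\psi)$ be the analytic conductor of $\psi$. The convexity bound~\cite[Chapter~5]{IK} and Perron's formula give, for any integral ideal $\fb$,
\begin{equation}\label{eq:perron}
\sum_{\Nm\fa\le X}h(\fb\fa)\psi(\fa)\ll(H\mathfrak q(\psi)\Nm\fb)^CX^{1-\vartheta'}.
\end{equation}
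The factor $\fb$ only changes the Euler factors at its prime divisors. The same bound holds for $\lambda$.

For (2), fix a small $\kappa>0$. At a cost $O(X^{2-\kappa+o(1)})$, we may smooth the box at scale $X^{1-\kappa}$ and remove the points within that distance of the axes. Write $(w)=\fb\fa$, where $\fb$ is the common divisor of $q$ and the residue class. The total weight of the generators of $\fb\fa$ is a smooth function of $\fa$ on the id\`ele class group of level $q$. Its $j$-th derivatives are $O_j((qX^\kappa)^{C(j+1)})$. Fourier inversion expresses it through unitary Hecke characters. Up to a negligible tail, their total mass and their analytic conductors are $O((qX^\kappa)^C)$. Now apply~\eqref{eq:perron} and take $\kappa$ small.

For (1), the convolution $h=\lambda*g$ reduces us to the same uniform bound for $\lambda$. Put $\nu=\ell^n$, and treat each of the $O(H^C)$ ideal classes of $M$ separately. In a given class write $\fa=\xi\fb^{-1}$, with $\xi\in\fb$ and $\Nm\fb\ll H$.

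Instead of choosing a fundamental domain for the units, we average over translates of a fixed box in the logarithmic hyperplane. The regulator is $O(H^C)$, so it suffices to bound the sum for each translate. Rescale the archimedean coordinates so that the box is centred and $\Nm\fa$ is the absolute value of the norm form. Then $\xi$ ranges over a semialgebraic set of bounded complexity, inside a ball of radius $O(X^{1/\nu})$. The lattice $\fb$ now has covolume $O(H)$, and its non-zero vectors have length $\gg1$. By Minkowski's theorem it contains a non-zero vector of length $O(H)$. Multiply this vector by the norm of the conductor, and call the result $\xi_0$.

The set is covered by $O(H^CX^{1-1/\nu})$ progressions $\xi+j\xi_0$. Each meets it in $O(1)$ intervals of length $O(X^{1/\nu})$ on which the real signs are constant. On such an interval $\psi_0(\fa)$ is constant. Moreover $\Nm\fa$ is a polynomial in $j$ of degree $\nu$, whose leading coefficient is an integer $\pm A$ with $1\le A\ll H^C$. By Weyl's inequality~\cite[Lemma~2.4]{Vau} we save a power of $X$, unless $\|qA\alpha\|\le X^{\kappa-1}$ for some $q\le X^\kappa$. In that case split the original sum into classes modulo $qA$, and use~\eqref{eq:perron} with partial summation.
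\end{proof}

\subsection{Cancellation in the pairing}
Let $\Omega_N^\sharp$ consist of all $t\in\Z^2$ with $R(t)\ne0$ in the following region. For $\Z/2\Z$ and $\Z/3\Z$ we require $|b|\le X$ and $|\Lambda_1(t)|\le X^\ell$. Otherwise we require $|\Lambda_i(t)|\le X$ for every $i$, in every real embedding. Choose $X$, comparable to a power of $N$, so that $\Omega_N\subset\Omega_N^\sharp$ and $|\Omega_N^\sharp|\ll|\Omega_N|$. Lemma~\ref{lem:equi} holds for $\Omega^\sharp_N$, with the same $n_\pm$, by counting lattice points.

With $\fs,x,y$ as in Section~\ref{sec:ct}, define for compatible $t$
\begin{gather*}
\varpi(t)=\prod_i\ \prod_{\fp\mid\Lambda_i(t),\ \fp\nmid m}b(\fp)\ge1,\\
\Theta_{x,y}(t)=\one_{x,y\in W(\fs,t)^n}\,\varpi(t)\,e\Big(\sum_i\langle x_i,y_i\rangle_t\Big).
\end{gather*}

\begin{proposition}\label{prop:osc}
Suppose that some $y_i$ lies outside the span of $x_1,\dots,x_n$. Then for all $q\ge1$,
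\[\sum_{\substack{t\in\Omega_N^\sharp\text{ compatible with }\fs\\ q\mid R(t)}}\Theta_{x,y}(t)\ll(dq)^C|\Omega_N^\sharp|N^{-\vartheta'}.\]
\end{proposition}

\begin{proof}
Put $j_i=-e_i$ if $\ell\le3$, and $j_1=-2e_1$ if $\ell=5$. Define multiplicative functions $h_i$ as follows. For $\fp\mid m$ let $h_i(\fp^k)=1$. For $\fp\nmid m$ let $h_i(\fp^k)=b(\fp)e(kj_i\eta_\fp(\Frob))$ if $x$ and $y$ are trivial at $\fp$, and let it be $0$ otherwise. By Proposition~\ref{prop:formula},
\[
\Theta_{x,y}(t)=e\Big(\Psi(t)-\sum_{v\in\Sigma}\eta_v(\gamma(t))\Big)\prod_ih_i((\Lambda_i(t))).
\]
For $\ell=5$ we have used $\eta_{\overline\fp}(\Frob)=-\eta_\fp(\Frob)$, which follows from Lemma~\ref{lem:eta}. By Lemma~\ref{lem:hecke}, each $h_i$ satisfies the hypotheses of Lemma~\ref{lem:cancel} with $H\ll d^C$.

Fix a small $\kappa>0$, and let $\mathfrak n_i$ be the part of $(\Lambda_i(t))$ supported on $m$. The proportion of $t$ for which $\Nm\mathfrak n_i>N^\kappa$ is
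\[\ll\sum_{\mathfrak n\mid m^\infty,\ \Nm\mathfrak n>N^\kappa}\Nm\mathfrak n^{-1}\ll dN^{-\kappa/2}.\]
Since $\varpi(t)\le N^{o(1)}$, we can discard these $t$. Split the others according to the $\mathfrak n_i$, the signs of the $\Lambda_i(t)$, and the class of $t$ to a modulus of size $O((dqN^\kappa)^C)$. We can do this so that the first factor of $\Theta_{x,y}$ and all the summation conditions are constant on each piece. The points with $R(t)=0$ are negligible.

It remains to save a power of $X$ in $\sum\prod_ih_i((\Lambda_i(t)))$ over a residue class. For $\Z/5\Z$ this is Lemma~\ref{lem:cancel}(2). For $\Z/2\Z$, $\Z/3\Z$ and $\Z/6\Z$ we can use the $\Lambda_i$ as coordinates, and Lemma~\ref{lem:cancel}(1) applies. For three linear forms we argue as Birch, Davenport and Lewis~\cite{BDL} do. Express the congruence conditions through $\Lambda_1$ and $\Lambda_2$, and detect the linear relation between the three forms by an integral over $\alpha\in[0,1]$. Bound the third exponential sum by Lemma~\ref{lem:cancel}(1), and the first two by Cauchy--Schwarz and Parseval. This gives $O(H^CX^{2-\vartheta'+o(1)})$. Taking $\kappa$ small completes the proof.
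\end{proof}

\section{The distribution of Selmer ranks}\label{sec:dist}

We return to general families. The first two subsections use only Lemma~\ref{lem:equi}, so they apply to $\Omega_N^\sharp$ as well as to $\Omega_N$.

\subsection{Passing to the model}
Let $\eps$ be small enough. Suppose that $z\le N^\eps$, that $d(\fs)\le N^\eps$, and that all primes of $\fs$ are at most $z$. The fundamental lemma of the sieve~\cite[Lemma~6.3]{IK}, at level $N^\eps$, and Lemma~\ref{lem:equi} give
\begin{equation}\label{eq:fl}
\PN(\fs_z=\fs)=\big(1+O(e^{-\eps\log N/\log z})\big)\bP(\fs_z=\fs)+O(N^{-\vartheta/2}).
\end{equation}
There are $O(N^{2\eps})$ such states, so the last error term remains a power saving after summing over them. Writing $\bP^*(\fs)=\bP(\fs_{z(\fs)}=\fs)$, we have in particular
\begin{equation}\label{eq:upper}
\PN(\fs(t)=\fs)\ll\bP^*(\fs)+N^{-\vartheta/2}.
\end{equation}

\begin{lemma}\label{lem:shiu}
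For each $K\ge1$ there is a $K'$ such that, for every function $G\ge0$ on states,
\[
\sum_{d(\fs)\le N^\eps}e^{Ku(\fs)}G(\fs)\bP^*(\fs)\ll\sup_{p_0\le z\le N^\eps}\Big(\frac{\log z}{\log N}\Big)^K\bE\big[G(\fs_z)d(\fs_z)^{K'/\log z}\big].
\]
\end{lemma}

\begin{proof}
The states with $d(\fs)\le N^{\eps/2}$ are accounted for by $z=N^{\eps/2}$. Group the others according to $z_{j+1}<z(\fs)\le z_j$, where $z_j=N^{\eps/j}$. In the $j$-th group we have $u(\fs)\ll j$, and $\bP^*(\fs)\ll\bP(\fs_{z_j}=\fs)$ by Mertens' theorem. Also $1\le e^{-K'j/2}d(\fs)^{K'/\log z_j}$. So this group contributes at most $e^{O(j)-K'j/2}$ times the supremum. For large $K'$ the sum over $j$ converges.
\end{proof}

\begin{lemma}\label{lem:mult}
Let $d=d(\fs)\le N^\eps$ and $0\le g(p)\le K$. Then
\[
\EN\Big[\one_{t\text{ compatible with }\fs}\prod_{\substack{p\mid R(t)\\p>p_0,\ p\nmid d}}g(p)\Big]\ll_K\pi(\fs)\exp\Big(\sum_{\substack{p_0<p\le N\\p\nmid d}}(g(p)-1)\pi_p\Big)+N^{-\vartheta/4},
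\]
where $\pi(\fs)$ is the product of the probabilities of the labels of $\fs$.
\end{lemma}

\begin{proof}
Count only compatible $t$, and form states from the primes not dividing $d$. Then~\eqref{eq:upper} holds with an extra factor $\pi(\fs)$ in its main term, and Lemma~\ref{lem:shiu} is unchanged. Let $G$ be the product of $g$ over the primes of a state. The remaining primes of $R(t)$ contribute $e^{O(u)}$. The expectation in Lemma~\ref{lem:shiu} is $O(\exp\sum_{p\le z,\,p\nmid d}(g(p)-1)\pi_p)$. A large power of $\log z/\log N$ allows us to extend this sum to $p\le N$.
\end{proof}

\subsection{Estimates in the model}
We shall use the following standard bound. Let $\psi$ be a non-trivial Hecke character of finite order of a fixed number field, with conductor of norm $f$. Then for $2\le w\le z$,
\begin{equation}\label{eq:onesided}
\operatorname{Re}\sum_{w<\Nm\fp\le z}\frac{\psi(\fp)}{\Nm\fp}\le O\Big(1+\frac{\log f}{\log w}\Big).
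\end{equation}
Indeed, the Hadamard factorisation~\cite[Theorem~5.6]{IK} gives $-\operatorname{Re}\frac{L'}{L}(s,\psi)\le O(\log2f)$ for real $s>1$ in a bounded range. Integrate this from $1+1/\log z$ to $1+1/\log w$.

In (F1) and (F2), define for a positive integer $x$
\[S_w(x)=\sum_{p_0<p\le w}\pi_p(+)\sum_{\substack{\psi\bmod p\\ \text{of order }\ell}}\psi(x).\]

\begin{lemma}\label{lem:lfun}
Let $x=\prod_{p_0<p\le z}p^{e_p}$ be random, with independent exponents $0\le e_p<\ell$. Suppose that $e_p$ takes each non-zero value with probability
\[g_p=\lambda n_-(p)/p+O\big(\log p/(p\log z)+p^{-2}\big),\]
where $\lambda$ lies in a fixed compact subset of $(0,\infty)$. Then $\bE[\one_{x\ne1}\exp(BS_z(x))]\ll_B1$ for every $B>0$.
\end{lemma}

\begin{proof}
Up to $O(1)$, the sum $S_w(x)$ is a positive combination of sums $\operatorname{Re}\sum_{\Nm\fp\le w}(x/\fp)_\ell^i/\Nm\fp$ over the field factors of $\cA_+$. For $x\ne1$ these power residue characters are non-trivial, because $p_0$ is large. Their conductors have norm $O((\rad x)^C)$. So~\eqref{eq:onesided} gives
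\begin{equation}\label{eq:short}
S_z(x)\le S_w(x)+O(1)\qquad\text{for }\rad x\le w\le z.
\end{equation}
Put $Z=\exp((\log z)^\kappa)$, with $\kappa>0$ small in terms of $B$. We may assume that $z$ is large.

The event $\rad x\le Z$ has probability $O((\log z)^{-c})$, for some $c>0$ independent of $\kappa$. On this event $\exp(BS_z(x))\ll(\log Z)^{O(B)}$ if $x\neq1$, by~\eqref{eq:short}. So its contribution is $O(1)$.

Next we show that $\bE\exp(BS_Z(x))\ll1$. Omitting $O_B(1)$ small primes, we have
\[\exp(BS_Z(x))\ll\prod_{p\le Z}\Big(1+B\pi_p(+)\sum_\psi\psi(x)\Big).\]
Expand the product. The trivial character contributes $1$. Every other character $\psi$ has a squarefree conductor $f$ composed of primes in $(p_0,Z]$, and its coefficient is at most $C^{\omega(f)}/f$. By independence, and by~\eqref{eq:onesided} for the field factors of $\cA_-$,
\[|\bE\,\psi(x)|\ll\exp\Big(-\sum_{\psi(p)\ne1}g_p\Big)\ll(\log z)^{-c}(\log f)^C.\]
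The total is $1+O((\log z)^{-c}(\log Z)^C)$, which is bounded.

Finally suppose that $\rad x>Z$. Write $x=x_1x_2^2\cdots x_{\ell-1}^{\ell-1}$ with the $x_i$ squarefree. Let $U$ be the power of $2$ with $U\le\max x_i<2U$, and put $w=\min(z,(2U)^\ell)$. Call $x$ \emph{bad} if $|S_w(x)-S_Z(x)|>1$. The $x$ that are not bad are dealt with by~\eqref{eq:short} and the last paragraph. As $\exp(BS_z)\ll(\log z)^{O(B)}$ always, it suffices to show that the probability of being bad is smaller than every power of $1/\log z$.

Since $\bE(\rad x)^{1/\log z}\ll1$, we may assume that $\log\rad x\le(\log z)^2$. Fix $U$ and all the factors except the largest one, $x_i$. Let $Z\le D\le w$ and $|a_j|\le1$. Apply the large sieve~\cite[Theorem~7.13]{IK} to the $2\ell$-th power of $\sum_{U\le j<2U}a_j\psi(j)$, and then use H\"older's inequality. This gives
\[\sum_{D<p\le2D}\ \sum_{\psi\text{ of order }\ell}\Big|\sum_{U\le j<2U}a_j\psi(j)\Big|\ll D^{1-1/4\ell}U(\log z)^C.\]
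Choosing the $a_j$ to be signs and summing over dyadic $D$, we find that $O(UZ^{-1/4\ell}(\log z)^C)$ values of $x_i$ are bad. Each $x$ has probability at most $C^{\omega(x)}/\rad x$. By Cauchy--Schwarz, the total probability of the bad $x$ is $O(Z^{-1/8\ell}(\log z)^C)$.
\end{proof}

Let $\Ind_n(V)$ denote the number of linearly independent $n$-tuples in $V$. Thus $\Ind_0=1$, and $\Ind_n(V)\asymp|V|^n$ when $\dim V\ge n$.

\begin{lemma}\label{lem:model}
Fix $K\geq 0$ and an integer $n\ge0$, with $n=0$ in {\rm(F3)} and {\rm(F4)}. Evaluate $Y,Q,d,V$ at $\fs_z$. Uniformly for $j\in\Z$ and for $k$ in a compact set,
\[
\bE\big[\one_{Y=j}\,e^{KQ}d^{K/\log z}\,\ell^{nY}\Ind_n(V)\big]\ll\ell^{-kj}(\log z)^{\rho(k)}(\log\log z)^{-1/2}.
\]
\end{lemma}

\begin{proof}
Put $\alpha=\ell^k$, and write $\one_{Y=j}=\alpha^{-j}\int_0^1\alpha^Ye(\theta(Y-j))\,d\theta$. Expand $\Ind_n(V)$ as a sum over independent tuples $x$ of $\ell$-th-power-free integers. Let $s_p(x)$ be $1$ if all the entries are $\ell$-th powers modulo $p$, and $0$ otherwise. For fixed $x$ and $\theta$ the expectation is a product over primes. A prime dividing an entry of $x$ must have type $-$, and it gives a factor of modulus
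\[q_p=\pi_p(-)\alpha^{-1}\ell^{-n}p^{K/\log z}.\]
Any other prime gives
\begin{multline*}
1+\pi_p(+)\big(\alpha\ell^ns_p(x)e(\theta)-1\big)+\pi_p(-)\big(\alpha^{-1}\ell^{-n}e(-\theta)-1\big)\\+O\big(\log p/(p\log z)+p^{-2}\big).
\end{multline*}
By orthogonality, $\ell^ns_p(x)=1+\sum_c\sum_\psi\psi(x^c)$. Here $c$ runs over representatives of the lines in $\F_\ell^n$, the integer $x^c$ is $\prod x_i^{c_i}$ reduced modulo $\ell$-th powers, and $\psi$ has order $\ell$. So the product over these other primes is
\[
\ll(\log z)^{c_+(\alpha-1)+c_-(\alpha^{-1}\ell^{-n}\cos2\pi\theta-1)}\exp\Big(\alpha\sum_cS_z(x^c)+C\sum_{p\mid x}\frac1p\Big).
\]
Give the set of all tuples the probability measure proportional to $\prod_{p\mid x}q_p$. The normalising factor is
\[\prod_p(1+(\ell^n-1)q_p)\asymp(\log z)^{c_-\alpha^{-1}(1-\ell^{-n})}.\]
Each $x^c$ is then distributed as in Lemma~\ref{lem:lfun}, and $x^c\ne1$ if $x$ is independent. All the exponential moments of $\sum_{p\mid x}1/p$ are bounded. By H\"older's inequality, the exponential above has bounded mean over the independent tuples. The integrand is therefore
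\[\ll(\log z)^{\rho(k)-c_-\alpha^{-1}\ell^{-n}(1-\cos2\pi\theta)}.\]
Integrating over $\theta$ gives the result.
\end{proof}

\subsection{Main theorem}
Put
\begin{gather*}
D_\phi=\dim\Sel_\phi(E/\Q)-\max(r_\phi,0)=\min(\dim\Sel_\phi,\dim\Sel_{\hat\phi}),\\
D_\ell=\dim\Sel_\ell(E/\Q)-\max(r_\phi,0),\\
\mathcal B_k(j)=\ell^{-kj}(\log N)^{\rho(k)}L^{-1/2}.
\end{gather*}
We shall use the exact sequence
\begin{equation}\label{eq:exact}
E'(\Q)[\hat\phi]\to\Sel_\phi(E/\Q)\to\Sel_\ell(E/\Q)\to\Sel_{\hat\phi}(E'/\Q).
\end{equation}
It shows that $D_\ell\ge-1$.

\begin{theorem}\label{thm:main}
Let $D=0$ in any family, or $D=D_\phi$ in {\rm(F1)} and {\rm(F2)}, or $D=D_\ell$ in the families~\eqref{eq:six}. Fix $n\ge1$ and $K\geq 0$, and let $\eps$ be small enough in terms of $n$. Then, uniformly for $j\in\Z$ and for $k$ in a compact set,
\[\EN\big[\one_{r_\phi=j}\,e^{K(u+Q)}\,\ell^{nD}\big]\ll\mathcal B_k(j),\]
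where $u$ and $Q$ are evaluated at $\fs(t)$.
\end{theorem}

\begin{proof}
By~\eqref{eq:approx}, for any $K_1>0$,
\[\one_{r_\phi=j}\le e^{O(K_1(u+Q))}\sum_ie^{-K_1|i|}\one_{Y=j+i}.\]
Since $K$ is arbitrary, we may replace $r_\phi$ by $Y$. We may also assume that $j\ll\log N/L$. Then $\mathcal B_k(j)=N^{o(1)}$, and errors that save a power of $N$ can be ignored. Lemmas~\ref{lem:shiu} and~\ref{lem:model} give, for every $K$ and every $n\ge0$ allowed in Lemma~\ref{lem:model},
\begin{equation}\label{eq:key}
\sum_{\substack{d(\fs)\le N^\eps\\Y(\fs)=j}}e^{K(u+Q)}\ell^{nY}\Ind_n(V(\fs))\bP^*(\fs)\ll\mathcal B_k(j).
\end{equation}
With~\eqref{eq:upper}, the case $n=0$ proves the theorem for $D=0$.

By~\eqref{eq:approx} we have $D_\phi\le\min(\dim V,\dim V+Y)+O(u+Q)$. Separating the cases $\dim V<n$ and $\dim V\ge n$ gives
\begin{equation}\label{eq:dphi}
\ell^{nD_\phi}\ll e^{O(u+Q)}\big(1+\ell^{nY}\Ind_n(V)\big).
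\end{equation}
So the case $D=D_\phi$ also follows from~\eqref{eq:upper} and~\eqref{eq:key}.

Now let $D=D_\ell$. We may average over $\Omega_N^\sharp$, since the summand is non-negative. Let $I(\fs,t)$ be the left kernel of the pairing restricted to $W(\fs,t)$, and abbreviate these groups at $\fs=\fs(t)$ to $I$ and $W$. By~\eqref{eq:exact} and~\eqref{eq:codim},
\[D_\ell\le D_\phi+\dim I+O(u+Q).\]
As $n$ is arbitrary and we have~\eqref{eq:dphi}, it suffices to treat $\ell^{n\dim I}$. We have $\ell^{r_\phi}|\Sel_{\hat\phi}|\ge1$, and so $\ell^Y|W|\ge e^{-O(u+Q)}$. Hence
\[\ell^{n\dim I}\ll1+e^{O(u+Q)}\ell^{nY}|W|^n\Ind_n(I).\]
By~\eqref{eq:key}, it is now enough to prove for each state $\fs$ with $d(\fs)\le N^\eps$ that
\begin{equation}\label{eq:goal}
\EN\big[\one_{\fs(t)=\fs}|W|^n\Ind_n(I)\big]\ll u(\fs)^C\Ind_n(V(\fs))\bP^*(\fs)+N^{-3\eps}.
\end{equation}

Put $z=z(\fs)$, and let $d$ and $m$ be as in Section~\ref{sec:ct}. Fix a smooth real function $f$ supported in $[-1,1]$, with $f(0)=1$. We use a sieve weight of the kind in~\cite[Appendix~D]{GT}:
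\[\nu(t)=\one_{t\text{ compatible with }\fs}\Big(\sum_{\substack{q\mid R(t)\\(q,m)=1}}\mu(q)f\Big(\frac{\log q}{\log z}\Big)\Big)^2.\]
Here $\mu(q)$ is the M\"obius function. This weight is non-negative, and it equals $1$ when $\fs(t)=\fs$. By bilinearity and orthogonality, every compatible $t$ satisfies
\[
\varpi(t)\,|W(\fs,t)|^n\Ind_n(I(\fs,t))=\sum_{\substack{x\in W(\fs)^n\\ \text{independent}}}\ \sum_{y\in W(\fs)^n}\Theta_{x,y}(t).
\]
As $\varpi\ge1$, the left side of~\eqref{eq:goal} is at most $\sum_{x,y}\EN[\nu\,\Theta_{x,y}]$.

There are $N^{o(1)}$ pairs $(x,y)$. If some $y_i$ lies outside the span of $x$, expand the square and apply Proposition~\ref{prop:osc}. These terms contribute $O(N^{C\eps-\vartheta'})$, which is acceptable for small $\eps$.

For each $x$ there remain $\ell^{n^2}$ choices of $y$, and for these we use $|\Theta_{x,y}|\le\varpi$. Fourier inversion and Cauchy--Schwarz give
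\[
\nu(t)\varpi(t)\ll\int_{-\infty}^\infty|\hat f(\xi)|\prod_{p\mid R(t),\ p\nmid m}g_\xi(p)\,d\xi,\qquad g_\xi(p)=C\min\Big(1,\frac{|\xi|\log p}{\log z}\Big).
\]
We have $\sum_{p\le N}g_\xi(p)\pi_p\ll1+\log(1+|\xi|)+\log u(\fs)$. Also
\[\pi(\fs)\exp\Big(-\sum_{p\le N,\ p\nmid d}\pi_p\Big)\ll\bP^*(\fs).\]
Lemma~\ref{lem:mult} and the rapid decay of $\hat f$ therefore give $\EN[\nu\varpi]\ll u(\fs)^C\bP^*(\fs)+N^{-\vartheta/4}$. This proves~\eqref{eq:goal}.
\end{proof}

\subsection{Lower bounds and the Gaussian law}
Write $\mu_k=c_+\ell^k-c_-\ell^{-k}$, so that $\rho'(k)=\mu_k\log\ell$.

\begin{proposition}\label{prop:lower}
For each real $k$ there is an $H$ such that $\PN(|r_\phi-j|\le H)\gg\mathcal B_k(j)$ whenever $|j-\mu_kL|\le\sqrt L$.
\end{proposition}

\begin{proof}
Take $z=N^{\eps/U}$, with $U$ large and fixed. In the model, condition on $Q(\fs_z)=0$ and weight by $\ell^{kY}$. The total mass is $\asymp(\log z)^{\rho(k)}$. Under the normalised measure, $Y$ is a sum of independent variables with values in $\{0,\pm1\}$. Its mean is $\mu_k\log\log z+O(1)$ and its variance is $\asymp\log\log z$. Its characteristic function is $O(\exp(-c\theta^2\log\log z))$ for $|\theta|\le1/2$. The central limit theorem and Fourier inversion then give
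\[\bP(Y=j,\ Q=0)\ge c_1\ell^{-kj}(\log z)^{\rho(k)}(\log\log z)^{-1/2}\]
for large $N$, with $c_1>0$ independent of $U$.

If $d>N^\eps$, then $d^{1/\log z}>e^U$. By Lemma~\ref{lem:model}, such states contribute at most $O(e^{-U})$ times the same quantity. Take $U$ large and apply~\eqref{eq:fl} to the remaining states. For the parameters $t$ so counted, $r_\phi=j+O(U/\eps)$.
\end{proof}

\begin{proposition}\label{prop:be}
Theorem~\ref{thm:ratio}(1) holds.
\end{proposition}

\begin{proof}
Let $z_i=N^{\eps/2^i}$ for $1\le i\le J$, where $2^J\asymp L$ and $2^J\ge L$. Let $A_i$ be the event $Y(\fs_{z_i})\le j$, and let $\Delta_i=\PN(A_i)-\bP(A_i)$. In the model, $d(\fs_{z_J})>N^\eps$ has probability $O(e^{-L})$. So~\eqref{eq:fl} gives $\Delta_J\ll e^{-L}$.

We claim that $\Delta_i-\Delta_{i+1}\ll2^ie^{-2^i}L^{-1/2}$. Only the event that exactly one of $A_i$ and $A_{i+1}$ occurs matters. With $Y$ and $d$ evaluated at $\fs_{z_i}$, this event implies
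\[|Y-j|\le2\log d/\log z_i.\]
The part with $d\le N^\eps$ has model probability $O(2^iL^{-1/2})$, by Lemma~\ref{lem:model} with $k=n=0$. On this part~\eqref{eq:fl} has relative error $O(e^{-2^i})$. The part with $d>N^\eps$ has model probability $O(e^{-2^i}L^{-1/2})$, by the same lemma with a large $K$.

For an actual parameter $t$, the inequality $d>N^\eps$ forces $u(\fs(t))\ge2^i/\eps$. The event then gives $|r_\phi-j|\ll u+Q$. By Theorem~\ref{thm:main} with $D=0$ and $k=0$, this has probability $O(e^{-2^i}L^{-1/2})$. The claim follows, and hence $\Delta_1\ll L^{-1/2}$.

Similarly, the events $A_1$ and $r_\phi\le j$ can differ only when $|r_\phi-j|\ll u+Q$. This has probability $O(L^{-1/2})$. Finally, in the model $Y(\fs_{z_1})$ is a sum of bounded independent variables, with mean $\mu L+O(1)$ and variance $\sigma^2L+O(1)$. The Berry--Esseen theorem evaluates $\bP(A_1)$ with error $O(L^{-1/2})$.
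\end{proof}

\section{Families of elliptic curves}\label{sec:fam}

\subsection{The constants}
Suppose that $T$ has exponent at least $5$, or is $\Z/2\Z\times\Z/4\Z$. At a cusp of width $w$, the group $T$ surjects onto the component group $\Z/w\Z$, and the kernel is a cyclic subgroup of the torus. If $w\ge3$, the torus is therefore split. If $w\le2$, the cusp is defined over a real field and its torus has a rational point of order at least $3$, so the torus is not split.

Thus a cusp of width at least $3$ contributes $1$ to $c_\pm$. A cusp of width at most $2$ contributes $\frac12$, except that it contributes $1$ if $\ell=2$ and its width for $E$ or $E'$ is odd. For example, $\Z/5\Z$ has two negative cusps of width $5$ and one positive cusp of width $1$, so $(c_+,c_-)=(\frac12,2)$. For the remaining families we apply the definition to the equations in~\cite[Section~6]{CV}.

The results are in Table~\ref{tab}. Several entries differ from the tables in the 2025 arXiv version of~\cite{CV}. For instance, when $(T,\ell)=(\Z/6\Z,3)$ the negative cusps have widths $3$ and $6$. Both are split, so $c_-=2$ rather than $\frac32$.

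\begin{table}[ht]
\centering
\begin{tabular}{lccc@{\qquad}lcc}
\toprule
Family & $\ell$ & $c_+$ & $c_-$ & Family with $\ell=2$ & $c_+$ & $c_-$\\
\midrule
$\Z/3\Z$ & 3 & 1/2 & 1 & $\Z/2\Z$ & 1 & 1\\
$\Z/6\Z$ & 3 & 1 & 2 & $\Z/4\Z$ & 3/2 & 1\\
$\Z/9\Z$ & 3 & 3/2 & 3 & $\Z/6\Z$ & 2 & 2\\
$\Z/12\Z$ & 3 & 2 & 4 & $\Z/8\Z$ & 5/2 & 2\\
$\Z/2\Z\times\Z/6\Z$ & 3 & 3/2 & 3 & $\Z/10\Z$ & 3 & 3\\
$\Z/5\Z$ & 5 & 1/2 & 2 & $\Z/12\Z$ & 7/2 & 3\\
$\Z/10\Z$ & 5 & 1 & 4 & (F2) & 2 & 1/2\\
$\Z/7\Z$ & 7 & 1/2 & 3 & $\Z/2\Z\times\Z/2\Z$ & 1/2 & 2\\
(F3) & 7 & 1/2 & 1/2 & $\Z/2\Z\times\Z/4\Z$ & 1 & 2 or 3\\
(F4) & 13 & 1 & 1/2 & $\Z/2\Z\times\Z/6\Z$ & 3/2 & 4\\
 & & & & $\Z/2\Z\times\Z/8\Z$ & 2 & 4 or 5\\
\bottomrule
\end{tabular}
\medskip
\caption{The constants $c_\pm$. Where two values are given, the first applies when $\ker\phi\subset2T$.}\label{tab}
\end{table}

\subsection{The Selmer ratio}
\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
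Part (1) is Proposition~\ref{prop:be}. Let $D$ be as in Theorem~\ref{thm:main}, and apply that theorem with $k\pm L^{-1/2}$ in place of $k$. Taylor expansion of $\rho$ gives
\[\ell^{kj}\,\EN[\one_{r_\phi=j}\ell^{nD}]\ll(\log N)^{\rho(k)}L^{-1/2}\,\ell^{-|j-\mu_kL|/\sqrt L}.\]
Summing over $j$, we obtain
\begin{equation}\label{eq:moment}
\EN\,\ell^{kr_\phi+nD}\ll(\log N)^{\rho(k)}.
\end{equation}
This includes the upper bound in (2). The lower bound follows by summing Proposition~\ref{prop:lower} over $|j-\mu_kL|\le\sqrt L$.

For (3), choose $k$ with $\mu_k=A$. Then $k$ has the sign of $A-\mu$, and $kA\log\ell-\rho(k)=\delta(A)$. For $A>\mu$, summing Theorem~\ref{thm:main} over $j\ge AL$ gives a geometric series, and hence the upper bound. Proposition~\ref{prop:lower} with $j=\lceil AL+H\rceil$ gives the lower bound. The case $A<\mu$ is symmetric.
\end{proof}

\subsection{The Selmer groups}
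\begin{proof}[Proof of Theorem~\ref{thm:selmer}]
The lower bounds in (2) and (3) follow from Theorem~\ref{thm:ratio}, since $s\ge\max(r_\phi,0)-1$ and $s\geq0$. For $E'$ the same holds with $-r_\phi$ in place of $r_\phi$.

Suppose first that $s=\max(r_\phi,0)+D$, with $D$ as in Theorem~\ref{thm:main}. This covers $\Sel_\phi$, and it covers $\Sel_\ell$ in the families~\eqref{eq:six}. As $\ell^{ks}\le\ell^{kD}(1+\ell^{kr_\phi})$, the upper bound in (2) follows from~\eqref{eq:moment}.

For (3), the probability that $D\ge AL$ is smaller than every power of $1/\log N$, by~\eqref{eq:moment} with $k=0$. Now choose $k>0$ with $\mu_k=A$, and take $n>k$. Then
\begin{equation}\label{eq:tail}
\PN(r_\phi+D\ge AL)\ll\sum_j\mathcal B_k(j)\,\ell^{-n\max(AL-j,0)}\ll(\log N)^{-\delta(A)}L^{-1/2}.
\end{equation}

For (1), the events $s\le j$ and $r_\phi\le j$ can differ only if $|D|\ge|r_\phi-j|$ or $D>j$. The first has probability $O(L^{-1/2})$ by Theorem~\ref{thm:main}, and the second has probability $O_B(B^{-j})$ by~\eqref{eq:moment}. Now use Theorem~\ref{thm:ratio}(1).

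In the remaining cases with $\ell=2$, Table~\ref{tab} shows that $c_+\ge c_-$. This implies $\rho(-k)\le\rho(k)$ for $k>0$, and $\delta(-A)\ge\delta(A)$ for $A>0$. By~\eqref{eq:exact},
\[s\le|r_\phi|+2D_\phi.\]
So (2) follows from~\eqref{eq:moment} at $\pm k$. Part (3) follows from~\eqref{eq:tail} and its analogue for $-r_\phi$, with $2D_\phi$ in place of $D$. Apart from $T=\Z/10\Z$, these cases have $\mu>0$. Then $r_\phi<0$ has probability $O((\log N)^{-\delta(0)})$. For $r_\phi\ge0$ we have $s=r_\phi+O(1+D_\phi)$, so (1) follows as before.

If $\ell$ is odd, then $c_->c_+$ for every $T$. Exchanging $\phi$ and $\hat\phi$ negates $r_\phi$ and preserves $D_\phi$. So the previous paragraph applies to $\Sel_\ell(E'/\Q)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:five}]
Here $\rho(k)=(5^k-1)(\frac12-2\cdot5^{-k})$, which gives the statements about moments. The ranks of $E(\Q)$ and $E'(\Q)$ are equal, and are at most $\max(r_\phi,0)+D_\ell$. Therefore
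\[-r_\phi-D_\ell-O(1)\le\dim\Sh(E'/\Q)[5]\le|r_\phi|+2D_\phi.\]
By~\eqref{eq:moment}, $D_\ell$ and $D_\phi$ are bounded in probability. The last claim now follows from Theorem~\ref{thm:ratio}(1), with $\mu=-\frac32$ and $\sigma^2=\frac52$.
\end{proof}

\end{document}
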